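\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\kfun}{\mathsf{fun}}
\newcommand{\kpair}{\mathsf{pair}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\LSP}{\lambda\beta\eta\SP}
\newcommand{\at}{\mathbin{@}}
\newcommand{\HH}{\mathrel{\mathcal{H}}}
\newcommand{\hH}{\mathrel{\widehat{\mathcal{H}}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cD}{\mathcal{D}}

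\title{The Extensional Lambda Calculus with Surjective Pairing\\ Has Unique Normal Forms,\\ and Surjective Pairing Is Not Always Conservative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A main reason to prove confluence of (conditional) rewriting modulo equations is to conclude that different normal forms are not provably equal. Criteria based on conditional pairs give this conclusion for systems that terminate modulo the equations. Without termination, one non-left-linear rule can destroy confluence, and the classical case is the $\lambda$-calculus with \emph{surjective pairing}. In 1989, Klop and de Vrijer proved that this calculus still has unique normal forms, by means of a conditional system that is confluent modulo an equivalence. They left the extensional case open.

We prove that the \emph{extensional} $\lambda$-calculus with surjective pairing has unique normal forms. The proof uses a deterministic machine that works modulo conversion: its memory is addressed by a free group whose generators are built from conversion classes. We also exhibit two different normal forms that are equal in every ordered model with a least element, so that no family of such models could prove the theorem. Finally, we answer Meyer's question, the remaining part of Problem~5 in the RTA list, in the negative: there is a consistent, finitely axiomatized extensional $\lambda$-theory that becomes inconsistent when surjective pairing is added.
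\end{abstract}

\section{Introduction}\label{SecIntro}

A record with two fields $a$ and $b$ can be written as a term $\pair{a}{b}$, and its fields can be read with projections $\pi_1$ and $\pi_2$. Reading both fields of a record $r$ and packing them again should give $r$ back. In the same way, a function that only passes its argument to $f$ should be $f$. Together with the rules that compute with functions and records, this gives the rewrite system $\LSP$:
\begin{align}
(\lambda x.M)\,N &\;\to\; M[N/x] \tag{$\beta$}\\
\pi_i\pair{M_1}{M_2} &\;\to\; M_i && (i=1,2)\tag{$\pi$}\\
\lambda x.M\,x &\;\to\; M && (x\notin\FV(M)) \tag{$\eta$}\\
\pair{\pi_1M}{\pi_2M} &\;\to\; M \tag{SP}
\end{align}
We write $\simeq$ for its conversion relation. The system is not terminating, and rule (SP), called \emph{surjective pairing}, is not left-linear. Klop showed that confluence fails \cite{Klo80} (see also \cite{Sto06}).

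In this paper we are interested in the consequence of confluence that equational reasoning relies on, the \emph{unique normal form property}: if $N$ and $N'$ are normal forms and $N\simeq N'$, then $N$ and $N'$ are the same term.

\subsection{Conditional rewriting modulo without termination}

Lucas \cite{Luc26}, building on Jouannaud and Kirchner \cite{JK86}, proves confluence modulo $E$ of conditional systems by checking finitely many conditional pairs. His criteria allow non-left-linear rules and equations in conditions, but they assume termination modulo $E$.

For non-terminating systems, the usual method is \emph{conditional linearization}. Rule (SP) is replaced by the left-linear conditional rules
\begin{equation}\label{EqLin}
\pair{\pi_1M}{\pi_2N}\to M \;\Leftarrow\; M\simeq N
\qquad\qquad
\pair{\pi_1M}{\pi_2N}\to N \;\Leftarrow\; M\simeq N .
\end{equation}
In the absence of ($\eta$), de Vrijer proved the resulting system confluent modulo an equivalence \cite{Vri89}, and Klop and de Vrijer obtained the unique normal form property \cite{KV89}. Rule ($\eta$) adds a new difficulty, because it can turn an abstraction into a pair.

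\begin{exa}\label{ExObstacle}
Let $B\simeq B'$, and let $F=\lambda x.\pair{A}{B}x$ and $F'=\lambda x.\pair{A}{B'}x$ with $x$ fresh. Consider
\[
\pair{\pi_1F}{\pi_2F'}\,z .
\]
The pair blocks a $\beta$-step. Contracting it with the first rule of (\ref{EqLin}) and then using ($\beta$) gives $\pair{A}{B}z$. Two $\eta$-steps and two projections give $\pair{A}{B'}z$ instead. All that is known about $B$ and $B'$ is that they are convertible, so joining the two results is the original problem again.
\end{exa}

Klop and de Vrijer asked two questions about $\LSP$: whether it is conservative over $\lambda\beta\eta$, and whether it has unique normal forms. St{\o}vring answered the first one positively \cite{Sto06}. He recorded the second one as open, together with Meyer's question of whether surjective pairing is conservative over \emph{every} $\lambda$-theory \cite[Problem~5]{DJK91}. We are not aware of a later solution to either problem. We solve both.

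\subsection{Plan and contributions of the paper}

\subsubsection{A machine that works modulo conversion}
After some preliminaries in Section~\ref{SecPrelim}, Section~\ref{SecMachine} defines a deterministic machine. It never contracts an $\eta$- or SP-redex, so the choice in Example~\ref{ExObstacle} does not arise. Instead, it records its moves in a free group, where the two moves that traverse such a redex cancel. Section~\ref{SecInvariance} shows that convertible terms yield the same result (Theorem~\ref{ThmInvariance}).

\subsubsection{Unique normal forms}
Section~\ref{SecUN} shows that no cancellation occurs in a suitable run of a normal form. This gives our main result: \emph{$\LSP$ has unique normal forms} (Theorem~\ref{ThmUN}).

\subsubsection{Application to ordered models}
Section~\ref{SecOrdered} gives an equation that holds in all ordered models with a least element but is not provable in $\LSP$ (Theorem~\ref{ThmOrdered}).

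\subsubsection{Failure of conservativity}
Section~\ref{SecMeyer} gives seven equations between pure $\lambda$-terms that are consistent with $\lambda\beta\eta$ and inconsistent with surjective pairing (Theorem~\ref{ThmMeyer}). That section does not depend on the machine.

\subsubsection{Related work and conclusions}
Section~\ref{SecRelated} compares the results with earlier work and credits the techniques we use. Section~\ref{SecConclusion} concludes.

\section{Preliminaries}\label{SecPrelim}

We assume the basic notions of the $\lambda$-calculus \cite{Bar84}.

\paragraph{Terms and conversion.}
Terms are built from a countably infinite set of variables by
\[
M,N ::= x \mid \lambda x.M \mid M\,N \mid \pair{M}{N} \mid \pi_1M \mid \pi_2M .
\]
They are taken up to renaming of bound variables, and $=$ is identity in this sense. The \emph{size} of a term is the number of nodes of its syntax tree. A term is \emph{pure} if it has no pairs or projections. A \emph{root step} $L\to R$ is an instance of ($\beta$), ($\pi$), ($\eta$) or (SP), and then $L$ is a \emph{redex}. A \emph{normal form} is a term with no redex as a subterm. Conversion $\simeq$ is the least congruence containing the root steps, and $[M]$ is the class of $M$. Root steps and conversion are closed under substitution.

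\paragraph{Introductions and eliminations.}
There are two \emph{kinds}, $\kfun$ and $\kpair$. The \emph{introductions} of kind $\kfun$ are the abstractions, and those of kind $\kpair$ are the pairs. The \emph{eliminators} of kind $\kfun$ are the terms, and those of kind $\kpair$ are the numbers $1$ and $2$. We write $\kappa(V)$ and $\kappa(e)$ for the kind of an introduction $V$ and of an eliminator $e$. Let
\[
M\cdot N = M\,N,\qquad M\cdot i=\pi_iM,\qquad
(\lambda x.B)\at N = B[N/x],\qquad \pair{M_1}{M_2}\at i = M_i .
\]
Every term is, in exactly one way, a variable, an introduction, or an \emph{elimination} $M\cdot e$. Rules ($\beta$) and ($\pi$) say that $V\cdot e\to V\at e$ whenever $\kappa(V)=\kappa(e)$. Relations on terms are extended to eliminators by relating each of $1,2$ to itself only. In particular, $[i]=\{i\}$.

\paragraph{Free groups.}
A \emph{letter} is a generator $g$ of a free group or its inverse $g^{-1}$. A word of letters is \emph{reduced} if no two adjacent letters are mutually inverse. Each element of the group is represented by exactly one reduced word. The unit is $\varepsilon$.

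\section{A machine that works modulo conversion}\label{SecMachine}

A call-by-name machine pushes the eliminators it meets and pops one when it reaches an introduction. With a single stack, the machine gets stuck when the kinds do not match, as in $\pair{A}{B}z$. We give it a memory in which an eliminator of \emph{each} kind is always available.

\begin{defi}[Addresses and stores]
For a term $M$ and an eliminator $e$, let $g(M,e)=([M],[e])$, and call $\kappa(e)$ its kind. Let $G$ be the free group generated by all $g(M,e)$. Its elements are called \emph{addresses}. A \emph{cell} is a pair $(p,\kappa)$ of an address and a kind. A \emph{store} $\sigma$ maps each cell $(p,\kappa)$ to an eliminator of kind $\kappa$.
\end{defi}

Thus $g(M,e)=g(M',e')$ iff $M\simeq M'$ and $e\simeq e'$. Stores, in contrast, hold actual terms and not classes.

\begin{defi}[Transitions and results]\label{DefMachine}
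A \emph{state} is a triple $(M,p,\sigma)$ of a term, an address and a store. The transitions are
\begin{align}
(M\cdot e,\;p,\;\sigma) &\;\leadsto\; (M,\;q,\;\sigma[(q,\kappa(e))\mapsto e])
 &&\text{where } q=p\,g(M,e)^{-1}, \tag{push}\\
(V,\;p,\;\sigma) &\;\leadsto\; (V\at e,\;p\,g(V,e),\;\sigma)
 &&\text{where } e=\sigma(p,\kappa(V)). \tag{pop}
\end{align}
Here $V$ is an introduction. If the run from a state reaches a state $(x,q,\tau)$ with $x$ a variable, then its \emph{result} is $(x,q)$. Otherwise the run is infinite and has no result. Two states are \emph{equivalent} if they have the same result or both have none.
\end{defi}

The machine is deterministic. Each transition multiplies the address by one letter, which is a generator for a pop and the inverse of a generator for a push. The sequence of these letters is the \emph{trace} of the run. Only pushes write, and they write at the new address.

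\begin{rem}[The role of conversion]
Whether two letters cancel is a condition of the form $M\simeq M'$, $e\simeq e'$. Conversion is therefore used as in the conditions of (\ref{EqLin}), as a relation fixed in advance. The machine is a tool for the proof and need not be computable.
\end{rem}

\begin{exa}\label{ExRuns}
Let all cells of $\sigma$ of kind $\kpair$ hold $1$, and start at address $\varepsilon$.
\begin{enumerate}
\item Let $I=\lambda x.x$ and consider $\pair{\pi_1I}{\pi_2I}\,z$. Since $\pair{\pi_1I}{\pi_2I}\simeq I$, the trace is
\[
g(I,z)^{-1}\;\; g(I,1)\;\; g(I,1)^{-1}\;\; g(I,z).
\]
The middle letters cancel, so the last pop finds the argument $z$ written by the first push. The result is $(z,\varepsilon)$.
\item The terms $\pair{x}{y}z$ and $\pair{xz}{yz}$ have the different results
\[
\bigl(x,\;g(\pair{x}{y},z)^{-1}\,g(\pair{x}{y},1)\bigr)
\qquad\text{and}\qquad
\bigl(x,\;g(\pair{xz}{yz},1)\,g(x,z)^{-1}\bigr).
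\]
\end{enumerate}
\end{exa}

\section{Invariance of results under conversion}\label{SecInvariance}

We first treat root steps and then steps inside a context.

\subsection{Root steps}

A $\beta$- or $\pi$-step leaves an eliminator behind in the store. It cannot be read again, because the Cayley graph of $G$ is a tree and the only way back to that cell overwrites it.

\begin{defi}[Hidden cells]
A cell $(q,\kappa)$ is \emph{hidden from} $p$ if the reduced word of $p^{-1}q$ ends in $g^{-1}$ for some generator $g$ of kind $\kappa$.
\end{defi}

\begin{lem}\label{LemHidden}
If $\sigma$ and $\tau$ agree on all cells that are not hidden from $p$, then $(M,p,\sigma)$ and $(M,p,\tau)$ are equivalent.
\end{lem}

\begin{proof}
If $M$ is a variable, this is clear. Otherwise, since no cell at $p$ is hidden from $p$, both states make the same kind of transition with the same eliminator. They reach states $(M',ph,\sigma')$ and $(M',ph,\tau')$ for some letter $h$. It suffices to show that $\sigma'$ and $\tau'$ agree on each cell $(q,\kappa)$ that is not hidden from $ph$, since the argument can then be repeated along the runs.

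If the cell is not hidden from $p$, then $\sigma$ and $\tau$ agree on it, and so do $\sigma'$ and $\tau'$. Suppose that it is hidden from $p$, so that $q\neq p$. If also $q\neq ph$, then the reduced words of $p^{-1}q$ and $h^{-1}p^{-1}q$ are nonempty and one arises from the other by deleting the first letter. They then have the same last letter, and the cell would be hidden from $ph$. Hence $q=ph$, and $h=g^{-1}$ for a generator $g$ of kind $\kappa$. The transition is therefore a push of kind $\kappa$, which writes the same eliminator into $(q,\kappa)$ in both stores.
\end{proof}

\begin{prop}\label{PropRoot}
If $L\to R$ is a root step, then $(L,p,\sigma)$ and $(R,p,\sigma)$ are equivalent for all $p$ and $\sigma$.
\end{prop}

\begin{proof}
For ($\beta$) and ($\pi$), we have $L=V\cdot e$ and $R=V\at e$ with $\kappa(V)=\kappa(e)=\kappa$. Let $q=p\,g(V,e)^{-1}$ and $\sigma'=\sigma[(q,\kappa)\mapsto e]$. Then
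\[
(V\cdot e,\;p,\;\sigma)\leadsto(V,\;q,\;\sigma')\leadsto(V\at e,\;p,\;\sigma').
\]
The cell $(q,\kappa)$ is hidden from $p$, so Lemma~\ref{LemHidden} applies.

For ($\eta$) and (SP), $L$ is an introduction with $L\simeq R$, and $L\at e=R\cdot e$ for every eliminator $e$ of kind $\kappa=\kappa(L)$. Let $e=\sigma(p,\kappa)$. Since $g(L,e)=g(R,e)$,
\[
(L,\;p,\;\sigma)\leadsto(R\cdot e,\;p\,g(L,e),\;\sigma)\leadsto(R,\;p,\;\sigma[(p,\kappa)\mapsto e])=(R,p,\sigma).\qedhere
\]
\end{proof}

\subsection{Steps inside a context}

We use Howe's method \cite{How96}.

\begin{defi}
We write $M\preceq M'$ if $M\simeq M'$ and, for all substitutions $\theta$, addresses $p$ and stores $\sigma$, whenever $(M\theta,p,\sigma)$ has a result, $(M'\theta,p,\sigma)$ has the same result.

The relations $\HH$ and $\hH$ are defined by recursion on their left argument.
\begin{itemize}
\item $M\hH M''$ if $M$ and $M''$ are the same variable, or they have the same top constructor and their corresponding immediate subterms are related by $\HH$. (Abstractions are written with the same bound variable.)
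\item $M\HH M'$ if $M\hH M''\preceq M'$ for some $M''$.
\end{itemize}
\end{defi}

The relation $\preceq$ is a preorder and is closed under substitution. In particular, $\HH$ is invariant under permutations of variables, so bound variables may be chosen fresh. By Proposition~\ref{PropRoot}, both $L\preceq R$ and $R\preceq L$ hold for every root step $L\to R$.

\begin{lem}\label{LemHowe}\leavevmode
\begin{enumerate}
\item\label{H1} $\HH$ is reflexive and compatible with all constructors, and both $\HH$ and $\hH$ are contained in $\simeq$.
\item\label{H2} If $M\HH M'\preceq M'''$, then $M\HH M'''$. In particular, $\HH$ contains $\preceq$.
\item\label{H3} If $M\HH M'$ and $N\HH N'$, then $M[N/x]\HH M'[N'/x]$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\preceq$ is reflexive, $\hH$ is contained in $\HH$. This gives compatibility, and the rest of (\ref{H1}) follows by induction on the left argument. Item (\ref{H2}) follows from transitivity of $\preceq$.

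We prove (\ref{H3}) by induction on $M$. Let $M\hH M''\preceq M'$. Then $M''[N'/x]\preceq M'[N'/x]$, so by (\ref{H2}) it suffices to show $M[N/x]\HH M''[N'/x]$. For $M=x$ this is the hypothesis $N\HH N'$, and for another variable it is reflexivity. In the remaining cases it follows from the induction hypothesis and compatibility.
\end{proof}

We write $\sigma\HH\sigma'$ if the contents of each cell in $\sigma$ and in $\sigma'$ are related by $\HH$.

\begin{lem}\label{LemSimulation}
If $M\HH M'$, $\sigma\HH\sigma'$, and $(M,p,\sigma)$ has result $r$, then $(M',p,\sigma')$ has result $r$.
\end{lem}

\begin{proof}
By induction on the length of the run from $(M,p,\sigma)$. Let $M\hH M''\preceq M'$. By the definition of $\preceq$, it suffices to show that $(M'',p,\sigma')$ has result $r$.
\begin{itemize}
\item If $M$ is a variable, then $M''=M$, and both states have result $(M,p)$.
\item If $M=Q\cdot e$, then $M''=Q'\cdot e'$ with $Q\HH Q'$ and $e\HH e'$. By Lemma~\ref{LemHowe}(\ref{H1}), $g(Q,e)=g(Q',e')$. The two pushes therefore lead to the same address, with related terms and related stores.
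\item If $M$ is an introduction of kind $\kappa$, then so is $M''$. Let $e=\sigma(p,\kappa)$ and $e'=\sigma'(p,\kappa)$. Then $e\HH e'$, and $g(M,e)=g(M'',e')$ as before. Moreover $M\at e\HH M''\at e'$. This is immediate for pairs and follows from Lemma~\ref{LemHowe}(\ref{H3}) for abstractions. So the two pops lead to the same address, with related terms and related stores.
\end{itemize}
In the last two cases, the induction hypothesis finishes the proof.
\end{proof}

\begin{thm}\label{ThmInvariance}
If $M\simeq M'$, then $(M,p,\sigma)$ and $(M',p,\sigma)$ are equivalent for all $p$ and $\sigma$.
\end{thm}

\begin{proof}
Equivalence of states is transitive and symmetric, so we may assume that $M=C[L]$ and $M'=C[R]$ for a context $C$ and a root step $L\to R$. From $L\preceq R\preceq L$ and Lemma~\ref{LemHowe}, we get $M\HH M'$ and $M'\HH M$. Apply Lemma~\ref{LemSimulation} in both directions with $\sigma'=\sigma$.
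\end{proof}

\section{Unique normal forms}\label{SecUN}

\subsection{Runs of normal forms}

In the run of a normal form, a cancellation in the trace would reveal a redex. To see this for ($\eta$) and (SP), we need uniqueness of smaller normal forms. Consider the statement
\begin{equation}
\text{convertible normal forms that both have size less than $n$ are identical.}\tag{$U_n$}
\end{equation}

\begin{defi}[Fresh store]
Let $X$ be a finite set of variables. A store is \emph{fresh for} $X$ if its cells of kind $\kpair$ hold $1$ and its cells of kind $\kfun$ hold pairwise distinct variables outside $X$.
\end{defi}

Fresh stores exist because $G$ is countable.

\begin{lem}\label{LemReduced}
Assume $(U_n)$. Let $N$ be a normal form of size at most $n$, and let $\sigma$ be fresh for a set $X\supseteq\FV(N)$. Then the run from $(N,\varepsilon,\sigma)$ is finite and its trace is reduced.
\end{lem}

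\begin{proof}
Let $(N_k,p_k,\sigma_k)$ be the state after $k$ transitions, and let $h_k$ be the letter of the $k$-th transition, so that $p_k=h_1\cdots h_k$. We prove the following by induction on $k$.
\begin{enumerate}
\item[(a)] The word $h_1\cdots h_k$ is reduced.
\item[(b)] $N_k$ is a normal form of size at most $n-k$.
\item[(c)] $\FV(N_k)\subseteq X\cup\{\sigma(p_j,\kfun)\mid j<k\}$.
\end{enumerate}
The lemma follows from (a) and (b). The case $k=0$ is clear. Assume the three claims up to $k$, and suppose that $N_k$ is not a variable.

By (a), the addresses $p_0,\dots,p_k$ are distinct. We first observe that pops read initial contents:
\begin{equation}\label{EqInitial}
\text{if $j\le k$ and $N_j$ is an introduction of kind $\kappa$, then }\sigma_j(p_j,\kappa)=\sigma(p_j,\kappa).
\end{equation}
Indeed, among the first $j$ transitions only the last one can write at $p_j$. If it were a push of kind $\kappa$, then $N_{j-1}=N_j\cdot e$ would be a $\beta$- or $\pi$-redex, against (b). Note also that, by (c), the variable $\sigma(p_j,\kfun)$ is not free in $N_j$.

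\emph{Claims (b) and (c) for $k+1$.} By (\ref{EqInitial}), $N_{k+1}$ is either an immediate subterm of the pair or elimination $N_k$, or the body of the abstraction $N_k$ with its bound variable renamed to the fresh variable $\sigma(p_k,\kfun)$. Both claims follow.

\emph{Claim (a) for $k+1$.} Suppose that $k\ge1$ and $h_{k+1}=h_k^{-1}$. Then these two transitions are a push and a pop of the same kind. If the push came first, then $N_{k-1}$ would be a $\beta$- or $\pi$-redex. So $V=N_{k-1}$ is an introduction, and by (\ref{EqInitial}) the pop reads $e=\sigma(p_{k-1},\kappa(V))$. Since the push cancels it,
\[
V\at e=Q\cdot e'\qquad\text{with}\qquad Q\simeq V\quad\text{and}\quad e'\simeq e .
\]
\begin{itemize}
\item Let $V$ be a pair. Then $e=e'=1$, so $V=\pair{\pi_1Q}{B}$ for some $B$. We have $B\simeq\pi_2V\simeq\pi_2Q$. The term $\pi_2Q$ is normal because $\pi_1Q$ is, and both $B$ and $\pi_2Q$ are smaller than $V$. By $(U_n)$, $B=\pi_2Q$. Thus $V$ is an SP-redex.
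\item Let $V$ be an abstraction. Then $e$ is a variable $z\notin\FV(V)$, and $V=\lambda z.Q\,e'$. The terms $e'$ and $z$ are convertible normal forms smaller than $V$, so $e'=z$ by $(U_n)$. Let $z'$ be a new variable. From $Q\simeq V$ and $z\notin\FV(V)$ we get $Q[z'/z]\simeq V\simeq Q$. Both $Q[z'/z]$ and $Q$ are normal and smaller than $V$, so they are identical by $(U_n)$. Hence $z\notin\FV(Q)$, and $V$ is an $\eta$-redex.
\end{itemize}
Both cases contradict (b).
\end{proof}

\subsection{The main result}

\begin{thm}\label{ThmUN}
If $N$ and $N'$ are normal forms of $\LSP$ and $N\simeq N'$, then $N=N'$.
\end{thm}

\begin{proof}
We prove $(U_n)$ by induction on $n$. The statement $(U_1)$ is vacuous. Assume $(U_n)$, and let $N\simeq N'$ be normal forms of size at most $n$. Take a store $\sigma$ that is fresh for $\FV(N)\cup\FV(N')$.

By Lemma~\ref{LemReduced}, the runs from $(N,\varepsilon,\sigma)$ and $(N',\varepsilon,\sigma)$ are finite and have reduced traces. By Theorem~\ref{ThmInvariance}, they have the same result $(x,q)$. Each trace is then the reduced word of $q$, so the two traces are the same word.
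\begin{enumerate}
\item If this word is empty, then $N=x=N'$.
\item If it begins with the inverse of a generator, then $N=Q\cdot e$ and $N'=Q'\cdot e'$ with $g(Q,e)=g(Q',e')$. So $Q\simeq Q'$ and $e\simeq e'$, and $(U_n)$ gives $N=N'$.
\item If it begins with a generator, then $N$ and $N'$ are introductions of the same kind. For every eliminator $e$ of that kind,
\[
N\at e\simeq N\cdot e\simeq N'\cdot e\simeq N'\at e .
\]
For pairs, take $e=1$ and $e=2$. For abstractions, take a fresh variable. In either case $(U_n)$ gives $N=N'$.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}\leavevmode
\begin{enumerate}
\item Every rewrite relation that contains $\LSP$-reduction and is contained in $\simeq$ has unique normal forms. This applies to the conditional system with the rules (\ref{EqLin}).
\item $\LSP$-reduction is confluent on every set of terms that is closed under reduction and whose members all reduce to normal forms.
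\item There is an algorithm that decides $M\simeq M'$ for terms $M$ and $M'$ that are convertible to normal forms.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the relation has conversion $\simeq$, and its normal forms are normal forms of $\LSP$. In (2), two reducts of a term reduce to convertible, hence identical, normal forms. For (3), enumerate conversions until a normal form of each term is found, and compare them.
\end{proof}

\subsection{Pairing by constants}

In \cite{KV89,DJK91}, pairing is given by constants. Writing them $D$, $D_1$, $D_2$, the rules are ($\beta$), ($\eta$), $D_i(D\,M_1M_2)\to M_i$ and $D(D_1M)(D_2M)\to M$.

\begin{cor}
The calculus with constants has unique normal forms.
\end{cor}

\begin{proof}
Define $M^+$ as follows. First $\eta$-expand each occurrence of a constant that lacks arguments, so that $D$ has at least two and $D_i$ has at least one. Then read $D\,P\,Q$ as $\pair{P}{Q}$ and $D_iP$ as $\pi_iP$. The term $M^+$ is convertible to the result of substituting $\lambda xy.\pair{x}{y}$ and $\lambda x.\pi_ix$ for the constants. Hence the translation preserves conversion.

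Reading $M^+$ back with constants gives a term that $\eta$-reduces to $M$. As $\eta$-reduction is confluent \cite[Section~3.3]{Bar84}, the translation is injective on normal forms.

It remains to check that $M^+$ is normal if $M$ is. The new abstractions are not applied, and their bodies are not applications. A pair or projection completed by an expansion has a variable as its last argument. So a $\beta$-, $\eta$- or $\pi$-redex in $M^+$ comes from a redex of the same type in $M$. An SP-redex in $M^+$ comes from a subterm $D(D_1P)(D_2P')$ with $P^+=P'^+$, and this is a redex by injectivity. Theorem~\ref{ThmUN} now applies.
\end{proof}

\section{Application to ordered models}\label{SecOrdered}

An \emph{ordered model} is an extensional $\lambda$-model with pairing and projections satisfying ($\pi$) and (SP), together with a partial order that has a least element $\bot$ and makes application monotone in both arguments. This includes all models in pointed complete partial orders with continuous application.

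A binary operation $m$ is a \emph{decomposition} if
\[
m(x,x)=x\qquad\text{and}\qquad m(m(x,y),z)=m(x,z)=m(x,m(y,z)).
\]
The next fact is a form of Hashimoto's refinement theorem for ordered sets \cite{Has51}. We include a direct proof.

\begin{lem}\label{LemMedial}
Let $m$ and $m'$ be monotone decompositions on a partially ordered set with a least element. Then $m(m'(a,b),m'(c,d))=m'(m(a,c),m(b,d))$.
\end{lem}

\begin{proof}
Let $p(x)=m(x,\bot)$ and $q(x)=m(\bot,x)$, and define $p',q'$ from $m'$ in the same way. These four maps are monotone, idempotent and below the identity. We state the following facts for $m$ and $p$; the other cases are symmetric.
\begin{enumerate}
\item $m(x,y)$ is the least upper bound $p(x)\vee q(y)$. It is an upper bound by monotonicity, and any upper bound $z$ satisfies $z=m(z,z)\ge m(p(x),q(y))=m(x,y)$.
\item $p$ preserves existing binary joins. If $z\ge p(u),p(v)$, then $m(z,u\vee v)\ge m(p(u),u)=u$, and likewise for $v$. So $m(z,u\vee v)\ge u\vee v$. Applying $p$ gives $z\ge p(z)\ge p(u\vee v)$.
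\item If $y\le p(x)$, then $p(y)=y$, because $y=m(y,y)\le m(y,p(x))=p(y)$.
\end{enumerate}
Let $r\in\{p,q\}$ and $r'\in\{p',q'\}$. Since $rr'(x)\le r'(x)$, fact (3) gives $rr'(x)=r'rr'(x)\le r'r(x)$. By symmetry, $rr'=r'r$. By (1) and (2), both sides of the claim are then the least upper bound of $pp'(a)$, $pq'(b)$, $qp'(c)$ and $qq'(d)$.
\end{proof}

\begin{thm}\label{ThmOrdered}
The terms
\begin{align*}
L&=\bigl\langle\,\pi_1(\lambda z.\pair{\pi_1(az)}{\pi_2(bz)}),\;\pi_2(\lambda z.\pair{\pi_1(cz)}{\pi_2(dz)})\,\bigr\rangle,\\
R&=\lambda z.\bigl\langle\,\pi_1(\pair{\pi_1a}{\pi_2c}\,z),\;\pi_2(\pair{\pi_1b}{\pi_2d}\,z)\,\bigr\rangle
\end{align*}
are equal in every ordered model, but $L\not\simeq R$.
\end{thm}

\begin{proof}
Let $m(u,v)=\pair{\pi_1u}{\pi_2v}$ and $m'(u,v)=\lambda z.m(uz,vz)$. By the rules of $\LSP$, both are decompositions in every model. They are represented by closed terms, so they are monotone in an ordered model. Since $L=m(m'(a,b),m'(c,d))$ and $R=m'(m(a,c),m(b,d))$, Lemma~\ref{LemMedial} gives the first claim. The terms $L$ and $R$ are different normal forms, so Theorem~\ref{ThmUN} gives the second.
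\end{proof}

Hence $\LSP$ is not the theory of any class of ordered models, and Theorem~\ref{ThmUN} cannot be proved by separating normal forms in such models.

\section{Failure of conservativity}\label{SecMeyer}

Let $\Omega=(\lambda x.xx)(\lambda x.xx)$ and $P_n=\lambda x_1x_2x_3.x_n$ for $n=1,2,3$. We use the abbreviations
\[
\top=\Omega\,P_1,\qquad M\sqcup N=\Omega\,P_2\,M\,N,\qquad M\rhd N=\Omega\,P_3\,M\,N .
\]
In the equations of this section, $=$ denotes equality in the theory or model under discussion. Let $T$ consist of the following equations between pure terms, where $f,x,y,z$ are variables:
\begin{align}
x\sqcup y&=y\sqcup x \tag{T1}\\
(x\sqcup y)\sqcup z&=x\sqcup(y\sqcup z) \tag{T2}\\
\top\sqcup x&=\top \tag{T3}\\
f\,x\sqcup f\,(x\sqcup y)&=f\,(x\sqcup y) \tag{T4}\\
\top\rhd z&=z \tag{T5}\\
(x\sqcup y)\rhd z&=(x\rhd z)\sqcup(y\rhd z) \tag{T6}\\
(x\rhd f\,\top)\sqcup f\,x&=f\,x \tag{T7}
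\end{align}
The intended meaning of $\sqcup$ is the join of a lattice with top element $\top$. The term $x\rhd z$ is meant to be $z$ if $x=\top$ and the bottom element otherwise. So (T6) says that $\top$ is not the join of two smaller elements, which is impossible in a nontrivial product of two lattices.

\subsection{Inconsistency with surjective pairing}

\begin{prop}\label{PropInconsistent}
The theory generated by $(\beta)$, $(\pi)$, $(\SP)$ and $T$ proves every equation.
\end{prop}

\begin{proof}
Substituting $\lambda x.\pi_ix$ for $f$ in (T4) and using (T3), we obtain:
\begin{equation}\label{EqTop}
\text{if }\pi_iM=\top\text{, then }\pi_i(M\sqcup N)=\top .
\end{equation}
By (T1) and (T3), $\pair{\top}{\top}\sqcup\top=\top$. So (\ref{EqTop}) gives $\pi_1\top=\pi_2\top=\top$.

Let $A=\pair{\top}{z}$ and $B=\pair{z}{\top}$. By (\ref{EqTop}) and (T1), both projections of $A\sqcup B$ equal $\top$. Using (SP) twice,
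\[
A\sqcup B=\pair{\top}{\top}=\pair{\pi_1\top}{\pi_2\top}=\top .
\]
Now apply (T7) to $A$ with the second projection, and to $B$ with the first. This gives $(A\rhd\top)\sqcup z=z$ and $(B\rhd\top)\sqcup z=z$. By (T3), (T5), (T6) and (T2),
\[
\top=\top\sqcup z=((A\sqcup B)\rhd\top)\sqcup z=(A\rhd\top)\sqcup((B\rhd\top)\sqcup z)=z .
\]
As $z$ is a variable, every term equals $\top$.
\end{proof}

\subsection{An extensional model of $T$}

\begin{defi}[Tokens]
The set $W$ of \emph{tokens} is generated freely by three clauses:
\begin{itemize}
\item $\infty$ is a token;
\item $a\to t$ is a token if $a$ is a finite set of tokens and $t$ is a token;
\item $t^\circ$ is a token if $t\in S$.
\end{itemize}
Here $\to$ associates to the right, and $S=\{\,\{\iota_n\}\to t\mid n\in\{1,2,3\},\ t\in F_n\,\}$ is generated together with $W$ from
\begin{align*}
\iota_1&=\{\infty\}\to\emptyset\to\emptyset\to\infty, & F_1&=\{\infty\},\\
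\iota_2&=\emptyset\to\{\infty\}\to\emptyset\to\infty, & F_2&=\{\,\{t\}\to\emptyset\to t,\ \ \emptyset\to\{t\}\to t\mid t\in W\,\},\\
\iota_3&=\emptyset\to\emptyset\to\{\infty\}\to\infty, & F_3&=\{\,\{\infty\}\to\{t\}\to t\mid t\in W\,\}.
\end{align*}
Each token has a finite set of \emph{inputs} and an \emph{output}:
\[
\begin{array}{c|ccc}
s & \infty & a\to t & t^\circ\\\hline
\inp(s) & \emptyset & a & \{t^\circ\}\\
\out(s) & \infty & t & t
\end{array}
\]
\end{defi}

For a relation $\rho$ on $W$, let $\Phi(\rho)$ consist of the pairs $(s,s')$ such that $(\out(s),\out(s'))\in\rho$ and, for every $u\in\inp(s')$, there is $v\in\inp(s)$ with $(u,v)\in\rho$. The operator $\Phi$ is monotone. Let $\le$ be its greatest fixed point.

Each of the following three relations $\rho$ satisfies $\rho\subseteq\Phi(\rho)$ and is therefore contained in $\le$: the identity, the composite of $\le$ with itself, and $W\times\{\infty\}$. So $\le$ is a preorder in which $\infty$ is a greatest element. Writing $\dn X$ for the downward closure of $X$, we have
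\begin{equation}\label{EqOrder}
s\le s'\quad\text{iff}\quad \out(s)\le\out(s')\text{ and }\inp(s')\subseteq\dn\,\inp(s).
\end{equation}

Let $\cD$ be the complete lattice of downward closed subsets of $W$. For $d,e\in\cD$ and a Scott-continuous map $\varphi:\cD\to\cD$, let
\[
d\bullet e=\dn\{\out(s)\mid s\in d,\ \inp(s)\subseteq e\},\qquad
\mathrm{abs}(\varphi)=\{s\mid\out(s)\in\varphi(\dn\,\inp(s))\}.
\]
By (\ref{EqOrder}), $\mathrm{abs}(\varphi)\in\cD$, and for every $X\subseteq W$,
\begin{equation}\label{EqApp}
(\dn X)\bullet e=\dn\{\out(s)\mid s\in X,\ \inp(s)\subseteq e\}.
\end{equation}

\begin{lem}\label{LemModel}
$\cD$ is a model of $\lambda\beta\eta$ with more than one element.
\end{lem}

\begin{proof}
The map $e\mapsto d\bullet e$ is continuous because input sets are finite. We have $\mathrm{abs}(\varphi)\bullet e\subseteq\varphi(e)$ by monotonicity. Conversely, if $t\in\varphi(e)$, then $t\in\varphi(\dn a)$ for some finite $a\subseteq e$, so $(a\to t)\in\mathrm{abs}(\varphi)$ and $t\in\mathrm{abs}(\varphi)\bullet e$.

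Next, $s\in\mathrm{abs}(e\mapsto d\bullet e)$ iff some $s'\in d$ has $\inp(s')\subseteq\dn\,\inp(s)$ and $\out(s)\le\out(s')$. By (\ref{EqOrder}), this holds iff $s\in d$.

Thus $\mathrm{abs}$ and $d\mapsto(e\mapsto d\bullet e)$ are mutually inverse monotone maps between $\cD$ and its continuous function space. Any such isomorphism gives an extensional $\lambda$-model, with application $\bullet$ and abstraction $\mathrm{abs}$ \cite[Section~5.4]{Bar84}. Finally, $\emptyset\neq W$.
\end{proof}

The tokens $t^\circ$ are there to fix the value of $\Omega$, following an idea of Baeten and Boerboom \cite{BB79}.

\begin{lem}\label{LemOmega}
$\sem{\Omega}=\dn S$.
\end{lem}

\begin{proof}
Let $\delta=\sem{\lambda x.xx}$, so that $s\in\delta$ iff $\out(s)\in\dn\,\inp(s)\bullet\dn\,\inp(s)$. If $t\in S$, then $t^\circ\in\delta$ and $\inp(t^\circ)\subseteq\delta$. Hence $t\in\delta\bullet\delta=\sem{\Omega}$.

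For the other inclusion, we show by induction on the generation of $s$ that $s\in\delta$ and $\inp(s)\subseteq\delta$ imply $\out(s)\in\dn S$.
\begin{itemize}
\item The case $s=\infty$ does not occur, since $\emptyset\bullet\emptyset=\emptyset$ gives $\infty\notin\delta$.
\item If $s=t^\circ$, then $\out(s)=t\in S$.
\item If $s=(a\to t)$, then $t\in\dn a\bullet\dn a$. By (\ref{EqApp}), there is $s'\in a$ with $\inp(s')\subseteq\dn a$ and $t\le\out(s')$. Since $\dn a\subseteq\delta$, the induction hypothesis applies to $s'$. So $t\in\dn S$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{PropValid}
All equations of $T$ hold in $\cD$.
\end{prop}

\begin{proof}
A token $a_1\to a_2\to a_3\to\infty$ belongs to $\sem{P_n}$ iff $\infty\in\dn a_n$. So $\iota_k\in\sem{P_n}$ iff $k=n$. By Lemma~\ref{LemOmega} and (\ref{EqApp}), $\sem{\Omega P_n}=\dn F_n$. Using (\ref{EqApp}) again,
\[
\sem{\top}=W,\qquad d\sqcup e=d\cup e,\qquad
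d\rhd e=\begin{cases}e&\text{if }\infty\in d,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Equations (T1), (T2), (T3), (T5) and (T6) are now immediate, and (T4) is monotonicity of application. For (T7), if $\infty\in x$, then $x=W$ and both arguments of $\sqcup$ equal $f\bullet x$. Otherwise the first argument is empty.
\end{proof}

\begin{thm}\label{ThmMeyer}
The $\lambda$-theory $\lambda\beta\eta+T$ is consistent, and its extension with surjective pairing is inconsistent. In particular, surjective pairing is not conservative over every $\lambda$-theory.
\end{thm}

\begin{proof}
By Lemma~\ref{LemModel} and Propositions~\ref{PropValid} and~\ref{PropInconsistent}.
\end{proof}

\begin{rem}[Combinatory Logic]
Problem~5 of \cite{DJK91} also asks about extensions of Combinatory Logic, and the answer is the same. Replace $\Omega$ and the $P_n$ by their translations into combinators, which have the same values in $\cD$. Then $T$ is a consistent set of first-order equations over Combinatory Logic. The proof of Proposition~\ref{PropInconsistent} applies, with the constants $D_1$ and $D_2$ substituted for $f$.
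\end{rem}

\section{Related work}\label{SecRelated}

\subsection{Klop (1980). De Vrijer (1989). Klop and de Vrijer (1989)}
These works establish, for the calculus without ($\eta$), the failure of confluence \cite{Klo80}, conservativity \cite{Vri89} and uniqueness of normal forms \cite{KV89}. Blanqui, Kirchner and Riba \cite{BKR10} review this use of conditional rewriting. We take from these works the idea of consulting conversion, as a fixed relation, in order to avoid the syntactic equality test of (SP). Our proof does not use their results.

\subsection{St{\o}vring (2006)}
St{\o}vring \cite{Sto06} proves that $\LSP$ is conservative over $\lambda\beta\eta$ by passing to a larger theory with a confluent presentation, in which application distributes over pairs. That theory identifies the normal forms $\pair{x}{y}z$ and $\pair{xz}{yz}$, so it cannot give Theorem~\ref{ThmUN}. The machine separates them (Example~\ref{ExRuns}). Theorem~\ref{ThmMeyer} shows that his conservativity theorem does not extend to all extensional theories.

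\subsection{Krivine (2007). Howe (1996). Mason and Talcott (1991)}
Pushing and popping arguments is the mechanism of Krivine's machine \cite{Kri07}. Section~\ref{SecInvariance} applies Howe's method \cite{How96} to a preorder defined by all substitutions and all machine environments, in the style of Mason and Talcott \cite{MT91}. The ingredient that we believe to be new is the free group on conversion classes, which serves both as the address space and as the observed result.

\subsection{Baeten and Boerboom (1979). Honsell and Ronchi Della Rocca (1992)}
Baeten and Boerboom \cite{BB79} prescribe the value of $\Omega$ in graph models. Alessi, Dezani-Ciancaglini and Lusin \cite{ADL04} use filter models to interpret such terms as operators like the join. The construction of $\cD$ from a preordered set of tokens is standard (see \cite{Ber00}). Our contribution in Section~\ref{SecMeyer} is the theory $T$, which expresses by equations that the model is not a product, together with a model for it.

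Whether the pure calculus is the theory of a continuous model is a well-known question \cite{HR92}. Theorem~\ref{ThmOrdered} answers the corresponding question for $\LSP$ and says nothing about the pure case.

\subsection{Jouannaud and Kirchner (1986). Lucas (2026)}
The criteria of \cite{JK86,Luc26} apply to whole classes of first-order systems. They assume termination modulo the equations and derive confluence from local peaks. Our results concern one higher-order system for which both termination and confluence fail, so neither set of results contains the other.

In \cite{Luc26}, the equality tested in conditions is required to be independent of the rules. The machine has the same separation, since $\simeq$ is fixed before any transition is defined. Local peaks are replaced by Proposition~\ref{PropRoot}, and termination is needed only for runs of normal forms.

\section{Conclusion and future work}\label{SecConclusion}

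We have proved that the extensional $\lambda$-calculus with surjective pairing has unique normal forms, which settles the question of Klop and de Vrijer. As a consequence, this calculus is incomplete for ordered models with a least element. We have also answered Meyer's question by giving a finitely axiomatized extensional $\lambda$-theory that is consistent but admits no surjective pairing.

\medskip
\noindent\textbf{Future work.}
\begin{enumerate}
\item Theorem~\ref{ThmInvariance} compares final results and does not construct common reducts. We have not proved that the system with ($\beta$), ($\pi$), ($\eta$) and the conditional rules (\ref{EqLin}) is confluent.
\item The machine uses little more than the fact that each kind has a computation rule and an extensionality rule. It would be useful to turn this into a criterion for unique normal forms of non-terminating systems in the framework of \cite{Luc26}.
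\item The equations of $T$ give computational meaning to an unsolvable term. We do not know whether surjective pairing is conservative over every $\lambda$-theory that identifies all unsolvable terms.
\end{enumerate}

\end{document}
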